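# Constraint on superluminal dispersion relations for gravitational waves from the stability of cosmic neutrinos and protons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational Cherenkov radiation constrains the dispersion relation $\omega^2=k^2+Ak^\alpha$ only when $A<0$. We obtain a constraint for $A>0$. Virtual superluminal gravitons add a term $-(4/5\pi)\,G p^4\ln p$ to the squared energy of a neutrino, and no local counterterm can cancel it. If $A$ is too large, either the neutrino KM3-230213A splits in flight or cosmic-ray protons radiate neutrino pairs. We assume that gravity is weakly coupled, that only its tensor modes are modified, and that a 220 PeV neutrino and $10^{11}$ GeV protons have crossed extragalactic distances. Then $A^{-1/(\alpha-2)}>5\times10^{9}$ GeV for every $\alpha\ge3$, independently of the ultraviolet cutoff and of fine-tuning. The upper limit on $A$ is about ten orders of magnitude below the interferometer limit for $\alpha=3$, and about forty for $\alpha=4$. In Hořava gravity the logarithm has the same sign and a larger coefficient.

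---

Many proposals for quantum gravity change the way gravitational waves propagate. Such changes are commonly described by the dispersion relation of Mirshekari, Yunes, and Will [1],

$$
\omega_k^2=k^2+Ak^\alpha . \tag{1}
$$

We have dropped a graviton mass and a constant shift of the speed, which are now known to be too small to matter here [2,3]. The dephasing of signals from compact binaries limits both signs of $A$ [2]. These waves have low frequencies, so the limits reach only $|A|\sim1\ {\rm GeV}^{-1}$ for $\alpha=3$ and $|A|\sim10^{20}\ {\rm GeV}^{-2}$ for $\alpha=4$.

Far higher frequencies are probed by gravitational Cherenkov radiation (GCR) from cosmic rays [4]. Kiyota and Yamamoto [5] applied it to Eq. (1). For a pointlike cosmic ray of $10^{11}$ GeV that travels 1 Mpc, they found $A>-2\times10^{-27}\ {\rm GeV}^{-1}$ for $\alpha=3$ and $A>-4\times10^{-38}\ {\rm GeV}^{-2}$ for $\alpha=4$. Other studies include anisotropy, composite primaries, and modified dispersion of matter [6]. However, ordinary matter cannot emit a graviton when $A>0$, and Ref. [5] had to leave the models with this sign unconstrained.

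Burgess *et al.* [7] proposed reaching superluminal gravitons through loops. For a constant graviton speed they computed the logarithmically divergent $p^2$ and $p^4$ terms induced in the dispersion relations of matter. Pospelov and Shang [8] computed the induced $p^2$ terms in Hořava gravity. Both kinds of terms are local, so a limit drawn from them presumes that unknown short-distance physics does not cancel them.

In this letter we use the loop idea of Ref. [7] but keep the part of the loop that is not polynomial in the momentum. We isolate it by comparing neutrinos at two widely separated energies. To our knowledge this gives the first constraint on $A>0$ from matter that allows arbitrary fine-tuning. We make three assumptions.

(i) Linearized gravity is that of general relativity (GR), except that the two tensor modes obey Eq. (1). It is weakly coupled up to $k\sim10^{12}$ GeV, and matter couples to it minimally. We call this the minimal model. For $\alpha=4$ it is generated by the spatial curvature term $\mathcal R_{ij}\mathcal R^{ij}-\frac38\mathcal R^2$, and for $\alpha=6$ by the square of the Cotton tensor.

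(ii) The only Lorentz-violating terms in the matter action are the isotropic, CPT-even counterterms that renormalization requires. Their values are free, and are the same for the three neutrino flavors.

(iii) A neutrino of momentum $p_1=2.2\times10^8$ GeV, the median estimate for KM3-230213A [9], has crossed $L=100$ Mpc. Protons of momentum $p_2=10^{11}$ GeV, with their usual weak interactions, cross 1 Mpc. The latter numbers are the benchmark of Ref. [5].

We also use two published observational limits, stated in Eq. (20). Throughout, $G$ is Newton's constant, $\hbar=c=1$, and

$$
n=\alpha-2>0,\qquad A=M^{-n},\qquad v(k)=\frac{\omega_k}{k}=\sqrt{1+(k/M)^n}. \tag{2}
$$

We first compute the energy of a massless Weyl fermion to order $G$. In GR there is no shift, by Lorentz invariance. The minimal model differs from GR only in the tensor propagator. The shift is therefore the tensor contribution with phase velocity $v(k)$ minus the same contribution with $v=1$.

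Write $g_{ij}=\delta_{ij}+\sqrt{32\pi G}\,h_{ij}$, with $h_{ij}$ transverse, traceless, and canonically normalized. The linear interaction is $-\sqrt{8\pi G}\,h_{ij}\sigma_ip_j$. Vertices quadratic in $h_{ij}$ contain at most one power of the fermion momentum and only renormalize its speed. Tadpoles are removed by requiring a flat background.

Let $\mu$ and $\mu'$ be the cosines of the angles that $\mathbf p$ and $\mathbf p-\mathbf k$ make with the graviton momentum $\mathbf k$, and let $E'=|\mathbf p-\mathbf k|$. The polarization sum is

$$
\sum\epsilon_{ij}p_j\,\epsilon^*_{ml}p_l=\tfrac12p^2(1-\mu^2)(\delta_{im}-\hat k_i\hat k_m).
$$

For unit spinors, $\sum_{i\perp\mathbf k}|\chi'^\dagger\sigma_i\chi|^2=1\mp\mu\mu'$, where the upper sign refers to an intermediate state of positive energy. Second-order perturbation theory gives

$$
\delta E=-\int\!\frac{d^3k}{(2\pi)^3}\,\frac{2\pi Gp^2(1-\mu^2)}{\omega_k}
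\left[\frac{1-\mu\mu'}{\omega_k+E'-p}-\frac{1+\mu\mu'}{\omega_k+E'+p}\right]. \tag{3}
$$

The second term is the Pauli blocking of vacuum fluctuations.

We parametrize the neutrino dispersion relation as

$$
E^2=p^2\left[1+c_\nu+Gp^2\eta(p)\right], \tag{4}
$$

where $c_\nu$ is a renormalized constant. With a cutoff $k<\Lambda$ and a counterterm $\eta_\Lambda$, Eq. (3) becomes

$$
\eta(p)=\eta_\Lambda+\frac1\pi\int_0^{\Lambda/p}\frac{dx}{x}\,\big[F(x,1)-F(x,v(xp))\big], \tag{5}
$$

$$
F(x,v)=\frac{x^2}{v}\int_{-1}^{1}d\mu\,(1-\mu^2)\left[\frac{1-\mu\mu'}{vx+r-1}-\frac{1+\mu\mu'}{vx+r+1}\right]. \tag{6}
$$

Here $x=k/p$, $r=\sqrt{1-2x\mu+x^2}$, and $\mu'=(\mu-x)/r$.

For $v=1$ we combine the two fractions and use the identities $(x+r)^2-1=2x(r+x-\mu)$ and $1-\mu^2=(r+x-\mu)(r-x+\mu)$. After a term odd in $\mu$ is dropped,

$$
F(x,1)=x\int_{-1}^1 d\mu\,(1-\mu^2)\Big(r-x+\frac{\mu x}{r}\Big)
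=\begin{cases}\frac43x-\frac43x^2+\frac45x^3-\frac{16}{105}x^5,&x\le1,\\[2pt]
\frac45-\frac{16}{105}x^{-2},&x\ge1.\end{cases} \tag{7}
$$

The last step follows from the Legendre expansions of $r$ and $1/r$. For general $v$ and large $x$, the part of the bracket in Eq. (6) that is even in $\mu$ is $2(1+\mu^2)/[(1+v)x]^2$ at leading order. Hence

$$
F(x,v)=\frac{16}{5v(1+v)^2}+O(x^{-2}). \tag{8}
$$

Gravitons with $k\gg p$ thus add only a constant to $\eta$, and Eq. (1) need not hold far above $p_2$. Collecting all constants into one free parameter $\eta_0$, we obtain

$$
\eta(p)=\eta_0-b\ln\frac{p}{p_1}-R(p),\qquad b=\frac{4}{5\pi},\qquad
R(p)=\frac1\pi\int_0^\infty\frac{dx}{x}F(x,v(xp)). \tag{9}
$$

For $p\ll M$ the function $R$ cancels the logarithm. For $p\gg M$ it tends to zero, and $\eta$ falls by $0.59$ per decade of momentum.

To cover all values of $M$ we need bounds on $R$. Put $a=1+|1-x|$, so that $r-1\le a\le r+1$ for every $\mu$. Adding and subtracting $1/(vx+a)$ in each term of Eq. (6) gives

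$$
F(x,v)=\frac{x^2\,[U(x,v)-\tau(x)]}{v(vx+a)},\qquad \tau(x)=2\int_{-1}^1d\mu\,(1-\mu^2)\mu\mu', \tag{10}
$$

$$
U=\int_{-1}^1d\mu\,(1-\mu^2)\left[\frac{(1-\mu\mu')(a+1-r)}{vx+r-1}+\frac{(1+\mu\mu')(r+1-a)}{vx+r+1}\right].
$$

For $v\ge1$, both terms of $U$ are nonnegative and decrease with $v$. The Legendre expansion gives

$$
F_-(x)\equiv\frac{x^2\tau}{x+a}=\begin{cases}\frac4{15}x^2-\frac8{35}x^4+\frac4{63}x^6,&x\le1,\\[2pt]
\frac{16}{105}x^{-2}-\frac{16}{315}x^{-4},&x\ge1.\end{cases} \tag{11}
$$

This function is positive, and its integral is

$$
\varepsilon\equiv\frac1\pi\int_0^\infty\frac{dx}{x}F_-=\frac{142}{945\pi}=0.188\,b .
$$

Equation (10) implies $F\ge-F_-$. It also implies, for $v'\ge v\ge1$,

$$
F(x,v')\le\frac{v(vx+a)}{v'(v'x+a)}F(x,v)\le\max\{F(x,v),0\}\le F(x,v)+F_-(x). \tag{12}
$$

Since $v(k)$ is increasing, integration over $x$ yields

$$
R(p)\ge-\varepsilon,\qquad R(p)\le R(p')+\varepsilon\quad\text{for }p'\le p. \tag{13}
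$$

The first inequality in Eq. (12), together with Eq. (7), shows that $F(x,v)\le F(x,1)$ for $x\le1$ and $F(x,v)\le 8/[5v(1+v)]$ for $x\ge1$. Integrating with $dk/k=2v\,dv/[n(v^2-1)]$, we find

$$
R(p)\le b\left[\frac{79}{70}+\frac1n\left(\ln\frac{v+1}{v-1}-\frac{2}{v+1}\right)\right]_{v=v(p)}. \tag{14}
$$

The right-hand side increases with $M$.

We now turn to the two decays. The first is the splitting $\nu\to\nu\nu\bar\nu$, which bounds $\eta$ from above [10]. It has been applied to KM3-230213A for constant $\eta$ [11]. We need it for a running $\eta$, and use the collinear approximation as in Ref. [12].

Consider any three-body decay with final momentum fractions $x_i$, where $x_1+x_2+x_3=1$. Assign to each particle $m_i^2=E_i^2-p_i^2$, and label the parent by 0. Energy conservation and the phase space are

$$
|q_a|^2+|q_b|^2=s\equiv m_0^2-\sum_{i=1}^3\frac{m_i^2}{x_i},\qquad
d\Phi_3=\frac{dx_1dx_2\,d|q_b|^2}{128\pi^3}. \tag{15}
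$$

Here $q_a$ and $q_b$ are rescaled transverse Jacobi momenta, written as complex numbers. In terms of null vectors $\tilde p_i=(|\mathbf p_i|,\mathbf p_i)$, they satisfy $2\tilde p_1\!\cdot\tilde p_2=(1-x_3)|q_a|^2$ and $2\tilde p_0\!\cdot\tilde p_3=(1-x_3)|q_b|^2$.

Let particle 3 be the antineutrino. If the emitted pair has a different flavor from the parent, the squared amplitude is $32G_F^2(\tilde p_0\!\cdot\tilde p_3)(\tilde p_1\!\cdot\tilde p_2)$. The same-flavor channel contributes twice as much, so the flavor sum gives a factor of four. Integration over $0\le|q_b|^2\le s$ gives

$$
\Gamma=\frac{G_F^2\,\langle s_+^3\rangle}{192\pi^3p}\ \ge\ \frac{G_F^2\,\langle s\rangle_+^3}{192\pi^3p},\qquad
\langle f\rangle=4\int dx_1dx_2\,(1-x_3)^2f . \tag{16}
$$

We have written $s_+=\max(s,0)$ and used Jensen's inequality.

Lorentz-violating corrections to the weak vertex can be as large as the amplitude just used [13], but they cannot reduce this rate. At the relevant order they are evaluated for parallel momenta and do not depend on $q_a$ or $q_b$. The standard amplitude is proportional to $q_aq_b^*$, so the interference vanishes in the azimuthal integration.

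The constant $c_\nu$ cancels in $s$, leaving $s=Gp^4[\eta(p)-\sum_ix_i^3\eta(x_ip)]$. By Eqs. (9) and (13), $\eta(xp)\le\eta(p)-b\ln x+\varepsilon$ for $x\le1$. The required averages follow from

$$
\Big\langle\sum_ix_i^j\Big\rangle=\frac{24}{(j+1)(j+2)(j+3)(j+4)}+\frac{8}{(j+1)(j+4)} .
$$

At $j=3$ this equals $11/35$, and its derivative is $-0.134$. Therefore

$$
\frac{\langle s\rangle}{Gp^4}\ge\frac{24}{35}\eta(p)-0.134\,b-\frac{11}{35}\varepsilon. \tag{17}
$$

We require $\Gamma L\le3$, that is, a survival probability of at least 5%. This gives

$$
\eta_0-R(p_1)\le h_1+0.196\,b+\tfrac{11}{24}\varepsilon, \tag{18}
$$

$$
h_1=\frac{35}{24\,Gp_1^4}\left(\frac{576\pi^3p_1}{G_F^2L}\right)^{1/3}
=0.114\left(\frac{220\ {\rm PeV}}{p_1}\right)^{11/3}\left(\frac{100\ {\rm Mpc}}{L}\right)^{1/3}. \tag{19}
$$

Equation (18) can always be met by lowering $\eta_0$. But the logarithm then makes neutrinos of higher energy slow enough for protons to emit them. Proton stability has been used in this way for power-law neutrino dispersion [14,15]. We choose $p\to p\nu\bar\nu$, which involves no charged-lepton parameters.

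Write the nucleon dispersion relation as $E^2=m^2+p^2(1+c_N+Gp^2\eta_N)$. We make no theoretical assumption about the size of its coefficients, and use the observational limits

$$
\Delta c\equiv c_\nu-c_N\le3\times10^{-20},\qquad \eta_N\ge-0.03 . \tag{20}
$$

The first combines two results. The neutrino speed exceeds that of light by at most $1.0\times10^{-20}$ [16], and the limiting speeds of nuclear matter and light agree to $6\times10^{-22}$ [14]. These results come from PeV energies and below, where dimension-six terms are negligible unless their coefficients exceed about $10^5G$.

The second limit follows from the stability of nuclei against nucleon emission [17]. It holds if iron is present at $10^{11}$ GeV, and is tighter for lighter nuclei. A pure proton composition also gives a tighter limit [18].

Let particles 1, 2, and 3 be the neutrino, the antineutrino, and the final proton, and put $z=x_1+x_2$. Equation (15) gives

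$$
s=-\frac{zm^2}{1-z}-z\,\Delta c\,p_2^2+Gp_2^4\Big\{\eta_N\big[1-(1-z)^3\big]-\sum_{i=1,2}x_i^3\eta(x_ip_2)\Big\}. \tag{21}
$$

By Eq. (13), $\eta(k)\le\eta_+(k)\equiv\eta_0+\varepsilon-b\ln(k/p_1)$. Suppose that $\eta_+(0.8p_2)=-h<0$, and consider the region $0.8\le x_1\le0.85$, $x_2\le0.05$. There $-x_1^3\eta(x_1p_2)\ge0.512\,h$ and $x_2^3\eta(x_2p_2)\le4\times10^{-4}\,b$. It follows that $s\ge m^2$ throughout the region once $h$ exceeds

$$
h_2=\frac1{0.512}\left[0.03+4\times10^{-4}b+\frac{2.7\times10^{-20}}{Gp_2^2}+\frac{10m^2}{Gp_2^4}\right]. \tag{22}
$$

For $p_2=10^{11}$ GeV, $h_2=0.060$.

This is a threshold argument, so we only estimate the order of magnitude of the rate. For $|q_b|^2\le m^2$, the momentum transfer is $Q^2=z^2m^2/(1-z)+z|q_b|^2\le9m^2$. The dipole axial form factor is then $f\gtrsim10^{-2}$. Taking $|\mathcal M|^2\sim G_F^2m^4f^2$ in this region alone gives

$$
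\Gamma\sim\frac{(0.05)^2\,G_F^2m^6f^2}{256\pi^3p_2}\sim10^6\ {\rm Mpc}^{-1}.
$$

In addition, $s$ grows by more than $10^3m^2$ for each increase of $0.01$ in $h$. An error of several orders of magnitude in the rate would therefore not affect the conclusion that the protons arrive only if

$$
\eta_0+\varepsilon-b\ln\frac{0.8\,p_2}{p_1}\ge-h_2 . \tag{23}
$$

The unknown $\eta_0$ can now be eliminated between Eqs. (18) and (23):

$$
b\ln\frac{0.8\,p_2}{p_1}-R(p_1)\le h_1+h_2+0.196\,b+\tfrac{35}{24}\varepsilon . \tag{24}
$$

This inequality contains neither a cutoff nor a counterterm. We insert Eq. (14), write $v_1=v(p_1)$, and use $v_1^2-1=(p_1/M)^n$. The outcome is our main result,

$$
M\ \ge\ 0.8\,p_2\exp\left[-1.60-\frac{h_1+h_2}{b}-\frac2n\Big(\ln(1+v_1)-\frac1{1+v_1}\Big)\right]. \tag{25}
$$

Because the bound (14) is monotonic in $M$, every $M$ below the value that saturates Eq. (25) is excluded. With $h_1+h_2=0.174$ we obtain

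$$
M>5\times10^9\ {\rm GeV}\qquad\text{for all }\alpha\ge3. \tag{26}
$$

The values for individual $\alpha$ are listed below, with $A$ in units of ${\rm GeV}^{2-\alpha}$.

| $\alpha$ | Lower limit on $M$ (GeV), Eq. (25) | Upper limit on $A$, Eq. (25) | Upper limit on $A$, interferometers [2] | Lower limit on $A$, GCR [5] |
|---|---|---|---|---|
| 3 | $5.3\times10^9$ | $1.9\times10^{-10}$ | $\sim1$ | $-2\times10^{-27}$ |
| 4 | $6.7\times10^9$ | $2.3\times10^{-20}$ | $\sim10^{20}$ | $-4\times10^{-38}$ |
| 6 | $7.4\times10^9$ | $3.4\times10^{-40}$ | – | $-7\times10^{-60}$ |

We attach no confidence level to these numbers, since they depend on assumption (iii). For $\alpha=4$, protons of only $2\times10^{10}$ GeV still give $M>10^9$ GeV. The result is more sensitive to the neutrino energy. For $p_1=120$ PeV, the reconstructed energy of the muon, it becomes $M>10^8$ GeV, and for $p_1\lesssim110$ PeV Eq. (25) gives no constraint unless $L$ is larger.

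The result depends weakly on the other inputs. Relaxing the limit on $\Delta c$ to $10^{-18}$ raises $h_2$ only to $0.085$. We have omitted electroweak corrections to the loop, but a 30% reduction of $b$ would lower the limit on $M$ by only about a quarter.

The assumption of weak coupling restricts the range of $M$ to which the argument applies. A virtual graviton produces a Newtonian potential of order $Gk\omega_k$, so we expect perturbation theory to require $v\lesssim10^{14}$ at $k=10^{12}$ GeV. For $\alpha=3$ the interferometer limit guarantees this. For $\alpha=4$ and $6$ it means $M\gtrsim10^{-2}$ GeV and $M\gtrsim10^5$ GeV, respectively. Below these values the minimal model is not perturbative at cosmic-ray momenta, and we make no claim about it.

Next we discuss specific models, beginning with those left open in Ref. [5]. We interpret them as minimal models and write $E_P=G^{-1/2}$. In the broken-symmetry scenario with $\alpha=3$, positive coefficients must satisfy $AE_P\lesssim2\times10^9$. The scenarios based on a generalized uncertainty principle or on noncommutative geometry have $\alpha=4$ and $A>0$, and must satisfy $AE_P^2\lesssim3\times10^{18}$. Coefficients of order unity in Planck units remain allowed.

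A stronger statement follows if one forbids tuning. Suppose that Eq. (1) holds up to $\Lambda$, and that $\eta_\Lambda\ge-1$. For $M\gg p_1$, $\eta$ is constant below $p_1$, and splitting requires $\eta\le h_1$. Equations (5) and (8), with $(1+v)^2\ge4v$, give

$$
\eta-\eta_\Lambda=b\int_0^\Lambda\frac{dk}{k}\left[1-\frac{4}{v(1+v)^2}\right]\ge\frac bn\ln\left[1+(\Lambda/M)^n\right]. \tag{27}
$$

Hence $M>10^{-2}\Lambda$, which is $10^{16}$ GeV for $\Lambda=10^{18}$ GeV. Equation (26) does not rely on this additional assumption.

Hořava gravity [19] needs a separate calculation, because its scalar sector is also modified. We take the nonprojectable theory with kinetic term $(K_{ij}K^{ij}-\lambda K^2)/16\pi G$, generic higher spatial derivatives at a scale $M_*$, and minimally coupled matter. Stability and nucleosynthesis require $0<\lambda-1\lesssim0.1$ [20].

For $k\gg M_*$, the potential terms suppress the propagators of the lapse and of the spatial metric. The shift vector $N_i$ is not suppressed [8]. Its transverse and longitudinal parts have the Lagrangian

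$$
\frac{k^2}{16\pi G}\left[\tfrac12|N_T|^2-(\lambda-1)|N_L|^2\right]+\mathbf N\cdot\mathbf j,
$$

where $\mathbf j$ is the momentum density. Eliminating $N_i$ gives the instantaneous interaction

$$
H=-4\pi G\int\!\frac{d^3k}{(2\pi)^3}\frac{W}{k^2},\qquad W=\frac{|j_L|^2}{\lambda-1}-2|j_T|^2 . \tag{28}
$$

The matrix element of $\mathbf j$ is $\chi'^\dagger(\mathbf p-\frac12\mathbf k+\frac i4\mathbf k\times\boldsymbol\sigma)\chi$. As in Eq. (3), intermediate states of positive and negative energy enter with opposite signs. In units of $p^2$, their sum gives

$$
|j_L|^2\to\frac{(\mu-x/2)^2(1-x\mu)}{r},\qquad
|j_T|^2\to\frac{(1-\mu^2)(1-x\mu+x^2/2)+x^2\mu(x-\mu)/8}{r}. \tag{29}
$$

The contribution to $\eta$ is $-(4/\pi)\int_0^{\Lambda/p}dx\,\overline W$, where the bar denotes the average over $\mu$. The quadratic divergence renormalizes $c_\nu$, and the $1/x$ term of $\overline W$ gives the logarithm. Using $1/r=\sum_lx^{-l-1}P_l(\mu)$, we find that the coefficients of $1/x$ in Eq. (29) are $-1/15$ and $9/20$. Thus for $p\gg M_*$, Eq. (9) holds with $R=0$ and with $b$ replaced by

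$$
b_{\rm H}=\frac{18}{5\pi}+\frac{4}{15\pi(\lambda-1)}\ \gtrsim\ 2 . \tag{30}
$$

The same method provides an independent check of $b$. In GR, the nontensor part of graviton exchange has the form (28) with

$$
W=\tfrac12|\rho|^2+{\rm Re}\,\rho^*\Theta-\tfrac12|j_L|^2-2|j_T|^2 .
$$

Here $\rho$ is the energy density and $\Theta$ is the trace of the transverse stress. Their matrix elements are $\frac12(p\pm E')\chi'^\dagger\chi$ and $\chi'^\dagger\boldsymbol\sigma\cdot\mathbf p_\perp\chi$, which give

$$
|\rho|^2\to\frac{(1+r^2)(1-x\mu)+2r^2}{4r},\qquad {\rm Re}\,\rho^*\Theta\to\frac{(1-\mu^2)(1+r^2)}{2r}.
$$

The coefficients of $1/x$ are $2/5$ and $7/15$, so the total is $\frac15+\frac7{15}+\frac1{30}-\frac9{10}=-\frac15$. The nontensor part therefore contributes $(4/5\pi)\ln(\Lambda/p)$ to $\eta$. This cancels the tensor logarithm obtained from Eq. (7), as the Lorentz invariance of GR requires.

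For $M_*\ll p_1$, Eq. (24) with $R=\varepsilon=0$ reads

$$
b_{\rm H}\left[\ln\frac{0.8\,p_2}{p_1}-0.196\right]\le h_1+h_2 . \tag{31}
$$

At $\lambda-1=0.1$ the left-hand side is 11 and the right-hand side is below $0.2$. The conflict grows as $\lambda\to1$. It persists even for $p_1=72$ PeV, the lower end of the 90% interval of Ref. [9], together with $p_2=10^{10}$ GeV, where the two sides are about 9 and 7. This version of Hořava gravity is therefore excluded for $M_*\ll10^8$ GeV, even if the limiting speeds of all species are tuned to be equal.

We have not computed the crossover for $M_*\gtrsim p_1$. Our results also do not cover theories that modify the shift propagator, such as the mixed-derivative extension in Ref. [8]. Each such theory needs its own calculation, and the constant-speed model of Ref. [7] shows that even the sign of the logarithm can differ.

In summary, a superluminal graviton makes the dimension-six coefficient of the neutrino run with momentum. Neutrino splitting bounds this coefficient from above near $10^8$ GeV, and proton stability bounds it from below near $10^{11}$ GeV. No choice of counterterms satisfies both if the running begins too early. Under assumptions (i)–(iii) and the limits (20), the scale of a positive $A$ must exceed $5\times10^9$ GeV for $\alpha\ge3$. This limit is weaker and more model dependent than the GCR limit on negative $A$, but together they confine $A$ on both sides far more tightly than direct measurements do. Since $h_1\propto p_1^{-11/3}$, one well-measured neutrino near 1 EeV would remove the largest observational uncertainty.
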